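# Growth Rates and Stability of Switching Diffusion Systems: Past-Dependent Coefficients without a Stochastic Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for exponential stability of switching diffusions with countably many regimes whose drift, diffusion coefficient and switching rates all depend on the past. The linearization of such a system is a stochastic functional differential equation that in general generates no stochastic flow, so the multiplicative ergodic theorem does not apply to it. We prove nevertheless that every solution has an exact exponential growth rate, that this rate does not depend on the Brownian path, and that it lies in a discrete nonrandom set. The delay functionals are arbitrary and the noise may be degenerate. For a scalar equation with one regime, every solution that is not deterministic has the largest rate $\lambda$. The equilibrium of the nonlinear system is exponentially stable in probability if and only if $\lambda<0$, and it is unstable if $\lambda>0$.

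**Keywords.** Switching diffusion, past-dependent switching, countable state space, singular stochastic delay equation, Lyapunov exponent, linearized stability.

**Mathematics Subject Classification.** 93E15, 34K50, 37H15, 60J60.

## 1 Introduction

In a networked control system the feedback arrives late, carries noise, and passes through a network whose state changes at random. Such systems are modeled by switching diffusions $(X(t),\alpha(t))$, which are treated for finitely many regimes in [15, 24]. Nguyen and Yin [18] allowed countably many regimes and switching rates that depend on the history of $X$, and they proved well-posedness and the Markov and Feller properties. Among the directions they left open were stability and systems whose drift and diffusion coefficient also depend on the past. Many sufficient conditions for stability and ergodicity have been found since; see [2, 13, 19, 20]. These rest on a choice of Lyapunov function or on a dissipativity inequality. We ask instead for a condition that is also necessary.

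Without delay the answer is classical. All nonzero solutions of a nondegenerate linear Itô equation grow at one nonrandom rate, and its sign decides the stability of the equation and of its nonlinear perturbations. This is due to Khasminskii [10]; see [11] for finitely many regimes. Furstenberg and Kifer [5] described the growth rates in the degenerate case, and Arnold [1] related them to small moments.

With delay this theory breaks down. Mohammed [16] showed that the solution of
$$dY(t)=Y(t-1)\,dW(t)\tag{1.1}$$
has no version that is continuous in the initial segment. There is thus no product of random operators whose growth could be studied. The closest earlier results are the following.

- Mohammed and Scheutzow [17] obtained a Lyapunov spectrum for a class of equations that do generate a flow, and upper bounds for some that do not.
- Scheutzow [22] proved, by a coupling designed for (1.1), that all nonzero solutions of that equation have the same nonrandom rate.
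- Ghani Varzaneh, Riedel and Scheutzow [6, 7] used rough paths to treat a point delay in the noise. They obtained a Lyapunov spectrum and invariant manifolds on random spaces of controlled paths.

We treat arbitrary bounded delay functionals, arbitrary continuous initial segments and countably many regimes. The coefficients need not be bounded over the regimes, and the switching at the equilibrium need only be positive recurrent. The results are as follows.

1. Every solution of the linearized system has an exact growth rate, which does not depend on the Brownian path. The possible rates form a discrete nonrandom set (Theorem 3.7).
2. The largest rate $\lambda$ is attained by every solution that the noise excites in all directions (Theorem 4.1).
3. All solutions of the linear system tend to zero if and only if $\lambda<0$. With finitely many regimes this is also equivalent to exponential stability of some moment (Theorem 4.4).
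4. The nonlinear system is exponentially stable in probability if and only if $\lambda<0$, and it is unstable if $\lambda>0$ (Theorem 5.1).

To our knowledge these statements are new in this generality even for a single regime.

The main step is to manufacture a flow. We record finitely many values of each segment and express the rest of the segment through the earlier records. The records obey a recursion with infinite memory whose coefficients are ordinary random matrices, and the multiplicative ergodic theorem applies to that recursion. The error decays at an exponential rate that can be made arbitrarily fast. The idea of trading high modes for memory comes from the randomly forced Navier–Stokes equations [4, 12]. To remove the dependence on the Brownian path we use subharmonicity of growth rates, a device known from [3], along complex Cameron–Martin directions.

Section 2 sets up the model. Section 3 constructs the growth rates, and Section 4 studies the largest one. Section 5 treats the nonlinear system, and Section 6 contains closing remarks. Three technical lemmas are proved in the appendix.

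## 2 Formulation

Fix $r>0$. Let $\mathcal C=C([-r,0],\mathbb R^n)$ with the supremum norm $\|\cdot\|$, and write $X_t=X(t+\cdot)\in\mathcal C$. The set of regimes is $\{1,2,\dots\}$ or a finite subset of it. Let $W$ be a $d$-dimensional Brownian motion. Let $\mathfrak p_j$, one for each regime $j$, be Poisson random measures on $\mathbb R_+^2$ with Lebesgue intensity, independent of each other and of $W$. Consider
$$\begin{cases}dX(t)=b(X_t,\alpha(t))\,dt+\sigma(X_t,\alpha(t))\,dW(t),\\[2pt] d\alpha(t)=\displaystyle\sum_{j\ne\alpha(t-)}\int_0^\infty (j-\alpha(t-))\,\mathbf 1_{\{z<q_{\alpha(t-)j}(X_t)\}}\,\mathfrak p_j(dt,dz).\end{cases}\tag{2.1}$$
Thus $\alpha$ jumps from $i$ to $j$ with intensity $q_{ij}(X_t)$, where $q_{ij}:\mathcal C\to[0,\infty)$ is measurable.

**Assumption 2.1.**

(i) The Markov chain with rates $q_{ij}(0)$ is irreducible, nonexplosive and positive recurrent. Its stationary law is denoted by $\pi$.

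(ii) The functions $b(\cdot,i)$ and $\sigma(\cdot,i)$ vanish at $0$ and are Lipschitz with a constant $K_i\ge1$, where $\sum_i\pi_iK_i^2<\infty$.

(iii) There are $\delta\in(0,1]$ and bounded linear maps $B(i):\mathcal C\to\mathbb R^n$ and $G(i):\mathcal C\to\mathbb R^{n\times d}$ such that
$$|b(\phi,i)-B(i)\phi|+|\sigma(\phi,i)-G(i)\phi|\le K_i\|\phi\|^{1+\delta},\qquad \sum_{j\ne i}|q_{ij}(\phi)-q_{ij}(0)|\le K_i\|\phi\|^\delta .$$

Interlacing, as in [18], gives a unique solution of (2.1) up to the first accumulation time of its jumps. We write $\mathbb P_{\phi,i}$ for its law. Any event involving $X_t$ is understood to include that $X_t$ is defined. Our conclusions about (2.1) are local, so it suffices to have the bounds for $\|\phi\|\le1$; one then composes the coefficients with the radial retraction onto the unit ball.

**Example 2.1.** Let $\alpha(t)-1$ be the length of a queue in a communication network. Take $q_{i,i+1}(\phi)=c_0+c_1\|\phi\|$ and, for $i\ge2$, $q_{i,i-1}=c_2>c_0>0$. Suppose that the feedback suffers a delay $\tau(i)\le r$ and a noisy gain:
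$$dX(t)=f(X(t),\alpha(t))\,dt+F(\alpha(t))X\big(t-\tau(\alpha(t))\big)\,\big(dt+dW(t)\big).$$
Assumption 2.1 holds if $f(0,i)=0$ and if $F(i)$ and the first two derivatives of $f(\cdot,i)$ are bounded by a polynomial in $i$. The noise may contain infinitely many different point delays, and the chain is not uniformly ergodic.

We use two auxiliary systems. Let $a(t)$, $t\in\mathbb R$, be the stationary chain with rates $q_{ij}(0)$, independent of a two-sided Brownian motion $W$. The linearized system and the system with frozen rates are
$$dY(t)=B(a(t))Y_t\,dt+G(a(t))Y_t\,dW(t),\tag{2.2}$$
$$d\hat X(t)=b(\hat X_t,a(t))\,dt+\sigma(\hat X_t,a(t))\,dW(t).\tag{2.3}$$
The solution of (2.2) with $Y_0=\phi$ is denoted by $Y^\phi$. Since (2.2) is itself of the form (2.1), the results on it require only (i) and $\sum_i\pi_i(\|B(i)\|+\|G(i)\|)^2<\infty$. In particular, they cover every equation (2.2) with one regime.

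Let $\mathbb P$ be the law of $\omega=(a,W)$, and let $\mathbb P_i=\mathbb P(\,\cdot\mid a(0)=i)$. Let $\theta^t$ be the time shift. The map $\theta=\theta^1$ is invertible and ergodic, because both factors are mixing. Let $\mathcal G_t$ be generated by the whole path $a$ and the increments of $W$ before time $t$.

In the proofs we rescale time so that $r=1$. Every continuous path $Z$ then satisfies
$$\|Z_t\|\le\max(\|Z_{k-1}\|,\|Z_k\|),\qquad k-1\le t\le k.\tag{2.4}$$
The *upper rate* of a sequence $x_k\ge0$ is $\limsup k^{-1}\log x_k$. The symbol $C_\omega$ denotes a finite random constant that does not depend on the initial segment. Exceptional sets of paths $a$ do not depend on the initial segment either.

## 3 Existence of Growth Rates

Let $m\le k$ be integers, and let $\xi$ be a $\mathcal G_m$-measurable element of $\mathcal C$. Denote by $\Phi_{m,k}\xi$ the segment $Y_k$ of the solution of (2.2) with $Y_m=\xi$, and put $A_m=\Phi_{m-1,m}$. These are random operators only in the sense of Skorokhod [23]: $A_m\xi$ is defined up to a null set that depends on $\xi$. They are linear over $\mathcal G_{m-1}$-measurable scalars and continuous in probability, and $\Phi_{m,k}=A_k\cdots A_{m+1}$.

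Let $P$ be piecewise linear interpolation on $[-1,0]$ with mesh $1/N$. It is a projection of norm one onto a finite-dimensional space $F\subset\mathcal C$. Put $\kappa_m=\int_{m-1}^mK_{a(t)}^2\,dt$. This sequence is stationary and integrable. The next two lemmas are proved in the appendix.

**Lemma 3.1.** *There is $c\ge1$ such that $H_m=e^{c\kappa_m}$ has the following properties.*

*(i) If $Z$ solves (2.2) or (2.3) after a stopping time $\tau\in[m-1,m]$, then*
$$\mathbb E\Big[\sup_{\tau\le t\le m}\|Z_t\|^4\,\Big|\,\mathcal G_\tau\Big]\le H_m^4\|Z_\tau\|^4 .$$

*(ii) Solutions of (2.3) satisfy $\mathbb E\big[\|\hat X_m-A_m\hat X_{m-1}\|\,\big|\,\mathcal G_{m-1}\big]\le H_m\|\hat X_{m-1}\|^{1+\delta}$.*

*(iii) For each $N$ there is a stationary sequence $w_m>0$, determined by $a$ on $[m-1,m]$, such that $\log w_m$ is integrable and*
$$\mathbb E\big[\|(I-P)A_m\xi\|\,\big|\,\mathcal G_{m-1}\big]\le\tfrac12w_m\|\xi\| .$$
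*Moreover, $\rho:=\mathbb E\log w_1\to-\infty$ as $N\to\infty$.*

**Lemma 3.2.** *Let $s_{m,k}$, $m\le k$, be subadditive, with $s_{m,m}=0$, $s_{m+1,k+1}=s_{m,k}\circ\theta$ and $\mathbb Es_{0,1}^+<\infty$. If $\lim s_{0,k}/k<\gamma$ and $\eta>0$, then*
$$s_{m,k}\le C_\omega+\gamma(k-m)+\eta|m|\quad\text{for all integers }m\le k .$$

Put $\beta=\rho+1$. We always take $N$ so large that $\beta<0$. Let $D_m=(I-P)A_m$. For any sequence of scalars or operators we write $D_{m,k}=D_k\cdots D_{m+1}$, $w_{m,k}=w_k\cdots w_{m+1}$, and so on. For $\mathcal G_m$-measurable $\xi$ define
$$\zeta_m(\xi)=\sum_{l\ge m}w_{m,l}^{-1}\Big(\|D_{m,l}\xi\|+H_{l+1}^{-1}\|A_{l+1}D_{m,l}\xi\|\Big).$$
Lemma 3.1 gives
$$\mathbb E[\zeta_m(\xi)\mid\mathcal G_m]\le4\|\xi\|.\tag{3.1}$$

We now construct the flow. Give $F$ a Euclidean norm and fix a basis. Apply $D_{m,k}$ and $A_{k+1}D_{m,k}$ to the basis vectors and extend linearly. This gives ordinary random linear maps $F\to\mathcal C$, which can be applied to any random vector of $F$.

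Let $\mathcal H$ be the Hilbert space of square summable sequences $u=(u_0,u_1,\dots)$ in $F$, with norm $|\cdot|$. Put $\iota f=(f,0,0,\dots)$ and $Su=(0,u_0,u_1,\dots)$. Define
$$J_ku=\sum_{j\ge0}w_{k-j,k}^{-1}D_{k-j,k}u_j,\qquad M_ku=\sum_{j\ge0}w_{k-1-j,k-1}^{-1}PA_kD_{k-1-j,k-1}u_j,$$
$$L_k=w_kS+\iota M_k .$$

**Proposition 3.3.** *The maps $J_k:\mathcal H\to\mathcal C$ and $L_k:\mathcal H\to\mathcal H$ are stationary sequences of bounded operators. They satisfy $\mathbb E\|J_0\|<\infty$, $\mathbb E\log^+\|L_1\|<\infty$ and $|L_ku|\ge w_k|u|$. For $\mathcal G_{k-1}$-measurable $u\in\mathcal H$,*
$$A_kJ_{k-1}u=J_kL_ku,\qquad PA_kJ_{k-1}u=M_ku.\tag{3.2}$$
*For $\mathcal G_m$-measurable $\xi\in\mathcal C$,*
$$\Phi_{m,k}\xi=D_{m,k}\xi+J_k\sum_{l=m+1}^kL_{l,k}\,\iota PA_lD_{m,l-1}\xi.\tag{3.3}$$

*Proof.* Given $a$, the operator norms of the $j$th terms of $J_k$ and $M_k$ have means at most $C2^{-j}$ and $CH_k2^{-j}$. Both series therefore converge in operator norm, and the integrability claims follow from Jensen's inequality. The lower bound on $|L_ku|$ holds because $S$ is an isometry whose range is orthogonal to that of $\iota$.

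The coordinates of $u$ are $\mathcal G_{k-1}$-measurable, so $A_k$ may be applied to $J_{k-1}u$ term by term. Split $A_k=PA_k+D_k$. The first part gives $M_ku=J_k\iota M_ku$. The second gives
$$\sum_{j\ge0}w_{k-1-j,k}^{-1}D_{k-1-j,k}(w_ku_j)=J_k(w_kSu).$$
This proves (3.2). Formula (3.3) follows by induction on $k$, from (3.2) and the identity $A_kD_{m,k-1}\xi=D_{m,k}\xi+J_k\iota PA_kD_{m,k-1}\xi$. ∎

For $\phi\in\mathcal C$ put $f_l=PA_lD_{0,l-1}\phi$ and $u^k=\sum_{l=1}^kL_{l,k}\iota f_l$. By (3.2) and (3.3), the solution $Y=Y^\phi$ satisfies
$$Y_k=D_{0,k}\phi+J_ku^k,\qquad u^k=\big(PY_k,\ w_{k-1,k}PY_{k-1},\ \dots,\ w_{1,k}PY_1,\ 0,\dots\big).\tag{3.4}$$
Similarly, if $v\in\mathcal H$ is nonrandom and $Y$ is the solution with $Y_0=J_0v$, then
$$L_{0,k}v=\big(PY_k,\ \dots,\ w_{1,k}PY_1,\ w_{0,k}v_0,\ w_{0,k}v_1,\dots\big).\tag{3.5}$$

We use the following form of the multiplicative ergodic theorem, due to González-Tokman and Quas [8]; see also Lian and Lu [14]. Here $\|T\|_{ic}$ is the infimum of the radii for which finitely many balls cover the image under $T$ of the unit ball.

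**Theorem 3.4** ([8]). *Let $\theta$ be an invertible ergodic measure-preserving map of a Lebesgue space. Let $L_k=L_1\circ\theta^{k-1}$ be strongly measurable bounded operators on a separable Banach space $\mathcal H$, with $\mathbb E\log^+\|L_1\|<\infty$. Let $\beta>\lim k^{-1}\log\|L_{0,k}\|_{ic}$. Then there are constants $\nu_1>\dots>\nu_{j_*}>\beta$, where $j_*\ge0$, and a measurable splitting into closed subspaces*
$$\mathcal H=\mathcal E^1(\omega)\oplus\dots\oplus\mathcal E^{j_*}(\omega)\oplus\mathcal V(\omega)$$
*such that almost surely:*

- *each $\mathcal E^j$ is finite-dimensional, $L_1\mathcal E^j(\omega)=\mathcal E^j(\theta\omega)$, and $L_1\mathcal V(\omega)\subset\mathcal V(\theta\omega)$;*
- *$k^{-1}\log|L_{0,k}v|\to\nu_j$ for $0\ne v\in\mathcal E^j$, and the upper rate of $|L_{0,k}v|$ is at most $\beta$ for $v\in\mathcal V$;*
- *the norms of the associated projections at $\theta^m\omega$ grow subexponentially in $|m|$.*

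Our $L_{0,k}$ differs from $w_{0,k}S^k$ by an operator of finite rank. Hence $\|L_{0,k}\|_{ic}\le w_{0,k}$, and the theorem applies with $\beta=\rho+1$. Let $\mathcal E=\bigoplus_j\mathcal E^j$. Let $\Pi_m$ and $\Pi^1_m$ be the projections onto $\mathcal E(\theta^m\omega)$ and $\mathcal E^1(\theta^m\omega)$.

By the uniform boundedness principle, $\|L_{0,k}|_{\mathcal V}\|$ has upper rate at most $\beta$. By the finite-dimensional Oseledets theorem, the singular values of $L_{0,k}|_{\mathcal E}$ grow at the rates $\nu_j$, and those of $L_{0,k}|_{\mathcal E^1}$ all grow at the rate $\nu_1$. Also $\|(L_1|_{\mathcal E})^{-1}\|\le1/w_1$. Lemma 3.2 and the integrability of $\|J_0\|$ and $\log H_1$ now give, for every $\eta>0$ and all $m\le k$,
$$\begin{gathered}\|L_{m,k}|_{\mathcal V}\|\le C_\omega e^{(\beta+\eta)(k-m)+\eta|m|},\qquad \|(L_{m,k}|_{\mathcal E})^{-1}\|\le C_\omega e^{-\beta(k-m)+\eta|m|},\\ \|\Pi_m\|+\|J_m\|+H_m\le C_\omega e^{\eta|m|}.\end{gathered}\tag{3.6}$$

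**Proposition 3.5.** *For a.e. $a$ and every $\phi\in\mathcal C$ there is a random vector $\ell(\phi)\in\mathcal E$, linear in $\phi$ and with $|\ell(\phi)|\le C_\omega\zeta_0(\phi)$, such that the following hold for a.e. $W$.*

*(i) Both $|u^k-L_{0,k}\ell(\phi)|$ and $\|Y^\phi_k-J_kL_{0,k}\ell(\phi)\|$ have upper rate at most $\beta$.*

*(ii) If $\ell(\phi)\ne0$ and its first nonzero component lies in $\mathcal E^j$, then $t^{-1}\log\|Y^\phi_t\|\to\nu_j$.*

*Proof.* Let $0<\eta<1/4$. By the definition of $\zeta_0$,
$$|f_m|\le CH_mw_{0,m-1}\zeta_0(\phi)\le C_\omega e^{(\rho+\eta)m}\zeta_0(\phi),\qquad \|D_{0,k}\phi\|\le w_{0,k}\zeta_0(\phi).$$
By (3.6) the series $\ell(\phi)=\sum_{m\ge1}(L_{0,m}|_{\mathcal E})^{-1}\Pi_m\iota f_m$ converges and obeys the stated bound. Moreover,
$$u^k-L_{0,k}\ell(\phi)=\sum_{m\le k}L_{m,k}(I-\Pi_m)\iota f_m-\sum_{m>k}(L_{k,m}|_{\mathcal E})^{-1}\Pi_m\iota f_m .$$
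In both sums the $m$th term has norm at most $C_\omega\zeta_0(\phi)e^{(\beta+\eta)k}e^{-(1-2\eta)m}$. Together with (3.4) this proves (i).

In case (ii) write $\nu=\nu_j$. By (i), $k^{-1}\log|u^k|\to\nu$. By (i) and (2.4), $\limsup t^{-1}\log\|Y_t\|\le\nu$. It remains to exclude times at which $Y$ is much smaller than $u$.

By Lemma 3.1(i) and the Borel–Cantelli lemma, $\|Y_l\|\le k^2H_{k,l}\|Y_k\|$ for all large $k$ and all $k\le l\le2k$. For $k'=\lfloor(1+\eta)k\rfloor$, formula (3.4) gives
$$|u^{k'}|\le w_{k,k'}|u^k|+C\sum_{l=k+1}^{k'}w_{l,k'}\|Y_l\|.$$
Put $h=\mathbb E\log H_1$. Since $\rho<0$, the ergodic theorem turns this into
$$e^{\nu(1+\eta)k+o(k)}\le e^{(\nu+\rho\eta)k+o(k)}+e^{h\eta k+o(k)}\|Y_k\|.$$
The first term on the right is negligible, because $\rho<\nu$. Letting $\eta\to0$, we obtain $\liminf k^{-1}\log\|Y_k\|\ge\nu$.

Finally, for rational $c$ let $\tau_k$ be the first $t\in[k-1,k]$ with $\|Y_t\|\le e^{ck}$, and let $\tau_k=\infty$ if there is none. Given $a$, the event $\{\tau_k\le k,\ \|Y_k\|>kH_ke^{ck}\}$ has probability at most $k^{-4}$. So it occurs only finitely often. If $c<\nu$, this forces $\tau_k=\infty$ for all large $k$, and (ii) follows. ∎

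The index $j$ could still depend on $W$. The next lemma excludes this.

**Lemma 3.6.** *Fix $\phi\in\mathcal C$ and a path $a$ with $k^{-1}\log H_{0,k}\to h<\infty$. Then the upper rate $\bar\chi(W)$ of $\|Y_k^\phi\|$ is almost surely constant.*

*Proof.* Let $g$ be an $\mathbb R^d$-valued step function supported in $[0,T]$, with $T$ an integer, and let $\hat g(t)=\int_0^tg$. Put $Y^{(0)}=Y^\phi$. For $j\ge1$ let $Y^{(j)}$ solve (2.2) with zero initial segment and with the additional drift $(G(a(t))Y^{(j-1)}_t)g(t)$.

Let $e_j(t)=\mathbb E\sup_{s\le t}|Y^{(j)}(s)|^2$. Gronwall's inequality gives $e_j(t)\le C\int_0^te_{j-1}$ for $t\le T$, and hence $e_j(T)\le C^{j+1}/j!$ with a larger $C$. The additional drift vanishes after time $T$. Therefore $\mathbb E\|Y_k^{(j)}\|\le H_{0,k}(C^{j+1}/j!)^{1/2}$ for all $k$, and
$$\Xi=\sum_{k\ge1,\ j\ge0}k^{-2}H_{0,k}^{-1}(j!)^{1/4}\|Y^{(j)}_k\|<\infty\quad\text{a.s.}$$
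It follows that $Y_k^z=\sum_jz^jY_k^{(j)}$ is an entire function of $z\in\mathbb C$, and
$$\|Y_k^z\|\le\Xi\,k^2H_{0,k}\sum_j|z|^j(j!)^{-1/4}.$$

The functions $k^{-1}\log\|Y^z_k\|$ are thus subharmonic and locally uniformly bounded above. (We count the constant $-\infty$ as subharmonic.) Their upper limit $s(z)$ is at most $h$ on all of $\mathbb C$. By the Brelot–Cartan theorem [21, §3.4], the upper semicontinuous regularization of $s$ is subharmonic and equals $s$ outside a polar set. A subharmonic function that is bounded above on $\mathbb C$ is constant, and a polar subset of $\mathbb R$ has Lebesgue measure zero [21]. So $s$ is constant a.e. on $\mathbb R$.

For each real $z$, the process $Y^z$ solves (2.2) driven by $W+z\hat g$. Hence $s(z)=\bar\chi(W+z\hat g)$ a.s. By Fubini's theorem, for a.e. pair $(z,z')$ we have $\bar\chi(W+z\hat g)=\bar\chi(W+z'\hat g)$ a.s.

Cameron–Martin shifts preserve null sets. The real $z$ with $\bar\chi(W+z\hat g)=\bar\chi(W)$ a.s. therefore form a subgroup of full measure, which must be $\mathbb R$. For bounded measurable $f$ this gives
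$$\mathbb E\Big[f(\bar\chi)\exp\Big(\int g\cdot dW-\tfrac12\int|g|^2dt\Big)\Big]=\mathbb Ef(\bar\chi).$$
These exponentials are total in $L^2$, so $f(\bar\chi)$ is constant. ∎

**Theorem 3.7.** *Suppose that Assumption 2.1 holds. There are a nonrandom set $\Sigma\subset\mathbb R$, with finitely many points in each half-line $[c,\infty)$, and a number $\lambda\in\Sigma\cup\{-\infty\}$ such that the following hold for a.e. $a$.*

*(i) For every $\phi\in\mathcal C$ there is a number $\chi(\phi,a)\in\Sigma\cup\{-\infty\}$ such that*
$$\lim_{t\to\infty}\frac1t\log\|Y^\phi_t\|=\chi(\phi,a)\quad\text{for a.e. }W.$$

*(ii) For every real $c$, the set $\{\phi:\chi(\phi,a)\le c\}$ is a closed linear subspace of $\mathcal C$.*

*(iii) $\max_\phi\chi(\phi,a)=\lambda$.*

*Moreover, there is $\psi\in\mathcal C$ with $\chi(\psi,a)=\lambda$ for a.e. $a$.*

*Proof.* Let $\Sigma$ consist of the real numbers $c$ that occur among the $\nu_j$ for every $N$ with $\beta<c$. Since $\beta\to-\infty$, this set has finitely many points in each half-line $[c,\infty)$.

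Let $\chi(\phi,a)$ be the constant in Lemma 3.6. If it is $-\infty$, then (i) follows from (2.4). Otherwise take any $N$ with $\beta<\chi(\phi,a)$. Proposition 3.5(i) shows that $\ell(\phi)\ne0$ a.s., and Proposition 3.5(ii) gives (i).

For (ii) take $N$ with $\beta<c$. Then $\chi(\phi,a)\le c$ exactly when the components of $\ell(\phi)$ with $\nu_j>c$ vanish a.s. The map $\ell$ is linear, and it is continuous in probability by (3.1). This proves (ii).

Let $\lambda$ be the largest element of $\Sigma$ that $\chi(\phi,\cdot)$ takes with positive probability for some $\phi$, and let $\lambda=-\infty$ if there is none. By (ii) and separability, for a.e. $a$ we have $\chi(\phi,a)\le\lambda$ for all $\phi$. This completes the proof when $\lambda=-\infty$.

Suppose that $\lambda$ is finite. The subspace
$$V(a)=\{\phi:\chi(\phi,a)<\lambda\}$$
is closed, because $\Sigma$ is discrete. For fixed $a$, the segment $Y_T^\phi$ is independent of the later increments of $W$. Hence for a.e. $a$, every $\phi$ and every rational $T\ge0$,
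$$\chi(Y_T^\phi,\theta^Ta)=\chi(\phi,a)\quad\text{for a.e. }W.\tag{3.7}$$
In particular $V(\theta a)=\mathcal C$ implies $V(a)=\mathcal C$. By ergodicity the event $\{V(a)=\mathcal C\}$ has probability $0$ or $1$, and by the choice of $\lambda$ it has probability $0$. This proves (iii).

A nondegenerate Gaussian measure on $\mathcal C$ gives mass zero to every proper closed subspace. By Fubini's theorem, almost every $\psi$ for such a measure has the last property. ∎

**Remark 3.8.** With one regime, $\chi$ depends on $\phi$ alone. With switching, the dependence on $a$ cannot be removed. Let $Y'(t)=0$ in regime 1 and $Y'(t)=Y(t-1)$ in regime 2, and take $\phi(t)=-t$. Then $\chi=-\infty$ if $a=1$ throughout $[0,1)$, and $\chi\ge0$ otherwise.

## 4 The Top Exponent

We first identify solutions that grow at the rate $\lambda$. Let
$$\Gamma^\phi(t)=\mathbb E\big[(G(a(t))Y_t^\phi)(G(a(t))Y_t^\phi)^\top\,\big|\,a\big].$$
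This is the mean covariance of the noise that acts on $Y^\phi$ at time $t$.

**Theorem 4.1.** *Suppose that Assumption 2.1 holds. For a.e. $a$ and every $\phi$, either of the following conditions implies $\chi(\phi,a)=\lambda$.*

*(A) The matrix $\Gamma^\phi(t)$ is nonsingular for a.e. $t$ in some interval of length greater than $r$.*

*(B) There is only one regime, and $\int_0^T\Gamma^\phi(t)\,dt$ is nonsingular for some $T$.*

*In particular, for a scalar equation with one regime, every solution that is not deterministic has the growth rate $\lambda$.*

*Proof.* We may assume that $\lambda$ is finite. Suppose that $\phi\in V(a)$, and let $T$ be rational. Choose a nonzero $\mu\in\mathcal C^*$ that annihilates $V(\theta^Ta)$. By (3.7), $\mu(Y_T^\phi)=0$ a.s.

For a continuous $\mathbb R^n$-valued path $M$ with $M(0)=0$, let $x$ solve
$$x(t)=\int_0^tB(a(s))x_s\,ds+M(t),\qquad x_0=0 .$$
The map $M\mapsto\mu(x_T)$ is a bounded linear functional. By the Riesz theorem and integration by parts, there is a function $p_T$ of bounded variation such that $\mu(x_T)=\int_0^Tp_T(s)^\top dM(s)$ for every continuous semimartingale $M$ with $M(0)=0$.

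Take $M=\int G(a(s))Y^\phi_s\,dW(s)$. Then $Y^\phi-x$ does not depend on $W$. Computing the variance of $\mu(Y_T^\phi)$ gives
$$\int_0^Tp_T(s)^\top\Gamma^\phi(s)\,p_T(s)\,ds=0.\tag{4.1}$$

Under (A), choose $T$ and $\varepsilon>0$ so that $[T-1-\varepsilon,T]$ lies in the given interval. Then $p_T=0$ a.e. on $[T-1-\varepsilon,T]$.

Under (B), one functional $\mu$ serves for all real $T>0$. By time homogeneity $p_T(s)=p(T-s)$ a.e., for a single function $p$. Integrating (4.1) over $T$ shows that $\int_0^\infty p(t)^\top\Gamma^\phi(s)p(t)\,ds=0$ for a.e. $t$. Hence $p=0$ a.e. We take $T=2$ and $\varepsilon=1$.

In both cases, let $\varphi\in\mathcal C$ be continuously differentiable. Choose a $C^1$ path $x$ that vanishes up to time $T-1-\varepsilon$ and satisfies $x_T=\varphi$. The corresponding $M$ is absolutely continuous and also vanishes up to that time. Thus $\mu(\varphi)=0$. Such $\varphi$ are dense, so $\mu=0$, a contradiction.

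For the last assertion, note that $\Gamma^\phi\equiv0$ makes the stochastic integral in (2.2) vanish. ∎

**Example 4.2.** Consider the scalar equation $dY(t)=BY_t\,dt+\sigma Y(t-r)\,dW(t)$, with $\sigma\ne0$ and an arbitrary $B\in\mathcal C^*$. For $t\le r$ we have $\Gamma^\phi(t)=\sigma^2\phi(t-r)^2$. So all solutions with $\phi\ne0$ have the same nonrandom growth rate. The case $B=0$ was treated in [22].

Stability requires estimates that are uniform in the initial segment, although $\Phi_{m,k}$ has no operator norm. The next proposition supplies a substitute.

**Proposition 4.3.** *If $j_*\ge1$, then $\nu_1=\lambda$. There is a stationary array $U_{m,k}$, with $U_{m,m}=1$, such that every $\mathcal G_m$-measurable $\xi$ satisfies*
$$\|\Phi_{m,k}\xi\|\le U_{m,k}\,\zeta_m(\xi)\quad\text{a.s.}\tag{4.2}$$
*For every $\gamma>\max(\lambda,\beta)$ and $\eta>0$,*
$$U_{m,k}H_m\le C_\omega e^{\gamma(k-m)+\eta|m|}\quad\text{for all integers }m\le k.\tag{4.3}$$

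*Proof.* Suppose that $\nu_1>\lambda$. For $\phi\in F$ we have $J_0\iota\phi=\phi$. By (3.5), the upper rate of $|L_{0,k}\iota\phi|$ is at most $\max(\lambda,\rho)<\nu_1$. Hence $\Pi_0^1\iota=0$ a.s., and by stationarity $\Pi_k^1\iota=0$ for all $k$. It follows that
$$L_k\Pi^1_{k-1}=\Pi_k^1L_k=w_k\Pi^1_kS .$$
By induction, $L_{0,k}v=w_{0,k}\Pi_k^1S^kv$ for $v\in\mathcal E^1$. This gives $\nu_1\le\rho$, which is false. So $\lambda\ge\nu_1>\beta$. Then $\lambda$ is one of the $\nu_j$, and therefore $\lambda=\nu_1$.

By (3.3), inequality (4.2) holds with
$$U_{m,k}=w_{m,k}+C\|J_k\|\max_{m<l\le k}\|L_{l,k}\|\,H_l\,w_{m,l-1}.$$
Choose $\max(\lambda,\beta)<\gamma'<\gamma$ and a small $\eta'>0$. By the first part, $\|L_{0,k}\|$ has upper rate less than $\gamma'$. Lemma 3.2 bounds both $\|L_{m,k}\|$ and $w_{m,k}$ by $C_\omega e^{\gamma'(k-m)+\eta'|m|}$. Now (4.3) follows from (3.6), because $|l|\le|m|+(k-m)$ for $m\le l\le k$. ∎

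**Theorem 4.4.** *Suppose that Assumption 2.1 holds.*

*(i) We have $\lambda<0$ if and only if $Y^\phi_t\to0$ $\mathbb P_i$-a.s. for all $\phi$ and $i$.*

*(ii) Suppose also that $\sup_iK_i<\infty$ and $\sup_i\|\mathbb P_i(a(t)\in\cdot)-\pi\|_{TV}\to0$; both hold if there are finitely many regimes. For $0<p\le1$ let*
$$\Lambda(p)=\lim_{t\to\infty}\frac1t\log\sup_{i,\ \|\phi\|\le1}\mathbb E_i\|Y_t^\phi\|^p .$$
*Then $\lambda=\lim_{p\downarrow0}\Lambda(p)/p$. In particular, $\lambda<0$ if and only if $\Lambda(p)<0$ for some $p$.*

*Proof.* (i) By Theorem 3.7 it suffices to rule out that $\lambda=0$ and all solutions tend to zero. In that case $\nu_1=0$. For large $R$ the event
$$\Omega_0=\{w_{m,0}\le Re^{\beta|m|}\text{ for all }m\le0\}$$
has positive probability. Let $k_1<k_2<\dots$ be the positive times with $\theta^k\omega\in\Omega_0$.

For nonrandom $v\in\mathcal H$, the segment $J_0v$ is determined by $(a,W)$ up to time $0$. By the Markov property, the solution started from it tends to zero a.s. Formula (3.5) then gives $L_{0,k_j}v\to0$.

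Let $v$ range over a countable dense set. The components of these vectors outside $\mathcal E^1$ decay exponentially, and their components in $\mathcal E^1$ span $\mathcal E^1$. Therefore the additive cocycle $s_k=\log|\det(L_{0,k}|_{\mathcal E^1})|$ satisfies $s_{k_j}\to-\infty$.

By Kesten's theorem [9], partial sums of a stationary sequence that tend to $-\infty$ do so at least linearly. Apply this to the system induced on $\Omega_0$. We get $\limsup s_{k_j}/j<0$. This is impossible, since $s_k/k\to\nu_1\dim\mathcal E^1=0$ and $k_j/j\to1/\mathbb P(\Omega_0)$.

(ii) The supremum in the definition of $\Lambda(p)$ is submultiplicative in $t$, so the limit exists and is an infimum. The ratio $\Lambda(p)/p$ is nondecreasing in $p$. It is at least $\lambda$, by Markov's inequality applied to $Y^\psi$.

Let $\gamma>\lambda$. By (3.1), (4.2) and (4.3), used with a slightly smaller $\gamma$ and a large $N$,
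$$\sup_{\|\phi\|\le R}\mathbb P_i\{\|Y^\phi_k\|>e^{\gamma k}\}\to0$$
for each $i$ and $R$. The convergence is uniform in $i$. Indeed, for a suitable integer $T$, the regime $a(T)$ lies in a fixed finite set and $Y_T$ lies in a fixed ball, with probability close to one uniformly in $i$. It remains to apply the Markov property at time $T$.

The $H_m$ are now bounded, so $\mathbb E_i\|Y^\phi_k\|^{2/k}$ is bounded for $\|\phi\|\le1$. The Cauchy–Schwarz inequality gives
$$\sup_{i,\ \|\phi\|\le1}\mathbb E_i\|Y_k^\phi\|^{1/k}\le e^\gamma+o(1).$$
Hence $k\Lambda(1/k)\le\gamma+o(1)$, which proves (ii). ∎

## 5 Stability and Instability of the Nonlinear System

We call (2.1) *exponentially stable in probability with rate* $\gamma<0$ if for every $i$ and $\varepsilon>0$ there are $R,\Delta>0$ such that
$$\mathbb P_{\phi,i}\big\{\|X_t\|\le R\|\phi\|e^{\gamma t}\text{ for all }t\ge0\big\}\ge1-\varepsilon\quad\text{whenever }\|\phi\|\le\Delta .$$

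**Theorem 5.1.** *Suppose that Assumption 2.1 holds.*

*(i) System (2.1) is exponentially stable in probability if and only if $\lambda<0$. In that case every rate $\gamma\in(\lambda,0)$ is admissible, and no rate $\gamma<\lambda$ is.*

*(ii) Let $\lambda>0$, and let $\psi$ satisfy $\chi(\psi,a)=\lambda$ for a.e. $a$. Then for every $i$ and $\varepsilon>0$ there is $\Delta>0$ such that*
$$\limsup_{s\downarrow0}\mathbb P_{s\psi,i}\{\|X_t\|\ge\Delta\text{ for some }t\}\ge1-\varepsilon .$$
*In particular, the equilibrium is not stable in probability.*

We prove these statements for $\hat X$ and transfer them to $X$ by the following lemma, whose proof is in the appendix. Put
$$I(t)=\int_0^tK_{a(s)}\|\hat X_s\|^\delta\,ds .$$

**Lemma 5.2.** *The processes $(X,\alpha)$ and $(\hat X,a)$, both started from $(\phi,i)$, can be coupled so that they agree before a random time $\varsigma$ satisfying*
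$$\mathbb P\{\varsigma<\infty,\ I(\varsigma)\le\varepsilon\}\le\varepsilon\quad\text{for all }\varepsilon>0 .$$

*Proof of Theorem 5.1.* We work under $\mathbb P_i$. Put $x_m=\|\hat X_m\|$ and $g_m=\hat X_m-A_m\hat X_{m-1}$. Then $\hat X_k=Y_k^\phi+\sum_{m=1}^k\Phi_{m,k}g_m$. With the convention $0/0=0$, let
$$z_0=\frac{\zeta_0(\phi)}{\|\phi\|},\qquad z_m=\frac{\zeta_m(g_m)}{H_mx_{m-1}^{1+\delta}}\quad(m\ge1).$$
By (3.1) and Lemma 3.1(ii), $\mathbb E[z_m\mid\mathcal G_{m-1}]\le4$. By (4.2),
$$\|\hat X_k-Y_k^\phi\|\le\sum_{m=1}^kU_{m,k}H_m\,z_m\,x_{m-1}^{1+\delta}.\tag{5.1}$$

*Step 1: sufficiency in (i).* Let $\lambda<\gamma<0$. Take $N$ with $\beta<\gamma$, and let $\eta=\delta|\gamma|/2$. By (4.2), (4.3) and (5.1), the numbers $\bar x_k=e^{-\gamma k}x_k$ satisfy
$$\bar x_k\le Z\Big(\|\phi\|+\max_{m<k}\bar x_m^{1+\delta}\Big),\qquad Z=C_\omega\sum_{m\ge0}z_me^{-\eta m}.$$
The sum has bounded mean, and $C_\omega$ does not depend on $\phi$. So there is $R\ge1$ with $\mathbb P_i\{Z>R\}\le\varepsilon$ for all $\phi$.

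Suppose that $(2R\|\phi\|)^{1+\delta}\le\|\phi\|$. On $\{Z\le R\}$, induction gives $\bar x_k\le2R\|\phi\|$ for all $k$. By (2.4), on this event
$$\|\hat X_t\|\le R'\|\phi\|e^{\gamma t},\qquad I(\infty)\le(R'\|\phi\|)^\delta\int_0^\infty K_{a(t)}e^{\delta\gamma t}\,dt,$$
where $R'=2Re^{|\gamma|}$. The integral has finite mean. By Lemma 5.2, for all small $\phi$ the process $X$ obeys the same bound with probability at least $1-3\varepsilon$.

*Step 2: necessity in (i).* Suppose that the rate $\gamma$ is admissible. Take $\phi=s\psi$, with $\psi$ as in Theorem 3.7, and let $s\downarrow0$. By (5.1) and Lemma 5.2, $X/s\to Y^\psi$ in probability, uniformly on bounded time intervals. Hence, with probability at least $1-\varepsilon$, we have $\|Y_t^\psi\|\le R\|\psi\|e^{\gamma t}$ for all $t$. This gives $\lambda\le\gamma$.

The proof of (ii) is more delicate. The linear solution fluctuates by unbounded factors, so it need not approximate $\hat X$ until both are of order one. We show that it does so at most times, and then average over the size of the initial segment.

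*Step 3: good times.* Choose $0<\gamma_-<\lambda<\gamma_+$ and $\eta>0$ such that
$$\gamma_++\eta\le(1+\delta/2)\gamma_- .\tag{5.2}$$
Put $y_m=\|Y_m^\psi\|$ and $v_k=|L_{0,k}\Pi_0^1\ell(\psi)|$. Since $\nu_1=\lambda$, we have $k^{-1}\log v_k\to\lambda$.

We claim that there is a finite stationary sequence $R_k=R_0\circ\theta^k\ge1$ such that, almost surely, for all large $k$ and all $0\le m\le l\le k$,
$$\begin{gathered}U_{m,l}H_m\le R_ke^{\gamma_+(l-m)+\eta(k-m)},\qquad y_m\le R_ke^{-\gamma_-(k-m)}v_k,\\ \max_{m\le k}y_m\ge v_k/R_k,\qquad v_{k+1}\le R_kv_k .\end{gathered}\tag{5.3}$$
The first inequality is (4.3) at $\theta^k\omega$. The last holds if $R_k\ge\|L_{k+1}\|$.

For the second, Proposition 3.5(i) gives $y_m\le\|J_m\|v_m+C'e^{cm}$, for some $c\in[\gamma_-,\lambda)$ and a finite random $C'$. For large $k$ we have $C'e^{ck}\le v_k$, and hence $C'e^{cm}\le e^{-\gamma_-(k-m)}v_k$. Also $v_m\le\|(L_{m,k}|_{\mathcal E^1})^{-1}\|v_k$. By Lemma 3.2 and (3.6),
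$$\sup_{m\le k}e^{\gamma_-(k-m)}\|J_m\|\,\|(L_{m,k}|_{\mathcal E^1})^{-1}\|$$
is finite. It is stationary in $k$, and the second inequality follows.

For the third, Proposition 3.5(i) and (3.4) give, for large $k$,
$$v_k/2\le|u^k|\le C\Big(\sum_{m=-\infty}^kw_{m,k}\Big)\max_{0\le m\le k}y_m .$$
The sum is stationary, and it is finite because $\rho<0$. This proves the claim. Given $R\ge1$, we call $k$ *good* if (5.3) holds at $k$ and $R_k\le R$.

*Step 4: approximation up to a good time.* Start $\hat X$ from $s\psi$, and put
$$Z^s=\sum_{m\ge1}z_m\,x_{m-1}^{\delta/2}\,\mathbf 1\Big\{\sum_{j<m}x_j^{\delta/2}\le1\Big\}.$$
The coefficient of $z_m$ is $\mathcal G_{m-1}$-measurable, and these coefficients add up to at most one. So $\mathbb P_i\{Z^s>R\}\le4/R$.

Choose $\Delta_0>0$ so small that
$$\sum_{j\ge0}(2R\Delta_0e^{-\gamma_-j})^{\delta/2}\le1,\qquad4R^4(2R\Delta_0)^{\delta/2}\le1,\qquad R(2R\Delta_0)^\delta\sum_{j\ge0}e^{(\eta-\delta\gamma_-)j}\le\frac1R .$$
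The last series converges by (5.2). Suppose that $Z^s\le R$, that $k$ is good, and that $v:=sv_k\in[\Delta_0/R,\Delta_0]$. We show by induction on $l\le k$ that
$$\|\hat X_l-sY_l^\psi\|\le\frac v{2R}e^{-\gamma_-(k-l)},\qquad x_l\le2Rv\,e^{-\gamma_-(k-l)}.\tag{5.4}$$
The second inequality follows from the first and (5.3). The first is trivial for $l=0$. If both hold before $l$, then the indicators in $Z^s$ equal one for $m\le l$. By (5.1), (5.3) and (5.2),
$$\begin{aligned}\|\hat X_l-sY^\psi_l\|&\le R(2Rv)^{1+\delta/2}\sum_{m=1}^le^{\gamma_+(l-m)+\eta(k-m)-(1+\delta/2)\gamma_-(k-m)}\,z_m\,x_{m-1}^{\delta/2}\\&\le R^2(2Rv)^{1+\delta/2}e^{-\gamma_+(k-l)}.\end{aligned}$$
The choice of $\Delta_0$ completes the induction.

From (5.3) and (5.4) we obtain
$$\max_{l\le k}x_l\ge\frac v{2R}\ge\frac{\Delta_0}{2R^2}=:\Delta .$$
Moreover, $\kappa_m\le H_m\le Re^{\eta(k-m)}$ by (5.3). So (2.4) and (5.4) give $I(k)\le1/R$.

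*Step 5: averaging over the initial size.* Write $s=e^{-\vartheta}$, and let $k(\vartheta)$ be the first $k\ge0$ with $v_{k+1}>\Delta_0e^\vartheta$. Then $k(\vartheta)/\vartheta\to1/\lambda$. If $\vartheta$ is large and $k(\vartheta)$ is good, then $sv_{k(\vartheta)}\in[\Delta_0/R,\Delta_0]$.

For $k\ge1$, the set $\{\vartheta:k(\vartheta)=k\}$ has length at most $\log^+(v_{k+1}/v_k)\le\log^+\|L_{k+1}\|$. By the ergodic theorem, the set of $\vartheta$ for which $k(\vartheta)$ is not good therefore has upper density at most
$$\varepsilon_R=\lambda^{-1}\mathbb E\big[\log^+\|L_1\|\ \mathbf 1_{\{R_0>R\}}\big]$$
almost surely. Fubini's theorem and Fatou's lemma give
$$\limsup_{\vartheta\to\infty}\mathbb P_i\{k(\vartheta)\text{ is good}\}\ge1-\varepsilon_R .$$
By Step 4 and Lemma 5.2, the upper limit in (ii) is at least $1-\varepsilon_R-5/R$. Since $\varepsilon_R\to0$ as $R\to\infty$, the proof is complete. ∎

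## 6 Further Remarks

Under Assumption 2.1, the single number $\lambda$ decides exponential stability. It depends on the switching rates only through $q_{ij}(0)$. The memory of the switching mechanism therefore has no effect on the threshold, while the delays in the drift and the noise do. When $\lambda=0$, slower forms of stability are not decided by the linearization, as the equations $x'=\pm x^3$ show.

We have characterized $\lambda$ but not computed it; even without delay there is in general no closed formula. Theorem 5.1(ii) does not say that every nonzero solution stays away from the equilibrium, and finding natural conditions for this remains open. Finally, Propositions 3.3 and 3.5 use the delay structure only through Lemma 3.1 and (2.4). The construction may thus be useful for other linear stochastic evolution equations that lack a flow.

## A Appendix

*Proof of Lemma 3.1.* Condition on $\mathcal G_\tau$, and let $p\in\{2,4\}$. Let $Z$ be an Itô process whose drift and diffusion coefficient are bounded on $[\tau,m]$ by $K_{a(t)}(\|Z_t\|+\Theta)$, where $\Theta\ge0$ is a random variable. Let $n_p(t)$ be the $L^p$ norm of $\sup_{\tau\le s\le t}\|Z_s\|$. After localization we may assume that it is finite.

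Since $K_i\le K_i^2$, the Burkholder–Davis–Gundy inequality gives $c_0>0$ such that
$$n_p(t_1)\le n_p(t_0)+\tfrac12\big(n_p(t_1)+\|\Theta\|_{L^p}\big)\quad\text{whenever }\int_{t_0}^{t_1}K_{a(t)}^2\,dt\le c_0 .$$
At most $1+\kappa_m/c_0$ such intervals cover $[\tau,m]$. Hence
$$n_p(m)\le2^{1+\kappa_m/c_0}\big(\|Z_\tau\|+\|\Theta\|_{L^p}\big).$$
Since $\kappa_m\ge1$, taking $\Theta=0$ and $p=4$ proves (i).

For (ii), let $Z$ be the difference between $\hat X$ and the solution of (2.2) with the same segment at time $m-1$. Take $p=2$ and $\Theta=\sup_{m-1\le t\le m}\|\hat X_t\|^{1+\delta}$. Estimate $\Theta$ by (i), and enlarge $c$.

For (iii), divide $[m-1,m]$ into $N$ equal intervals $I_j$. The norm $\|(I-P)Y_m\|$ is at most the largest oscillation of $Y$ on these intervals. By (i) and the Burkholder–Davis–Gundy inequality,
$$\mathbb E\big[\|(I-P)A_m\xi\|^4\,\big|\,\mathcal G_{m-1}\big]\le C^4H_m^4\,\sigma_{m,N}\,\|\xi\|^4,\qquad\sigma_{m,N}=\sum_j\Big(\int_{I_j}K_{a(t)}^2\,dt\Big)^2 .$$
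Put $w_m=2CH_m\sigma_{m,N}^{1/4}$. We have $1/N\le\sigma_{m,N}\le\kappa_m^2$. So $\log w_m$ is integrable, and it has an integrable upper bound that does not depend on $N$. Since $a$ has finitely many jumps in $[m-1,m]$, we have $\sigma_{m,N}\to0$ as $N\to\infty$. Fatou's lemma gives $\rho\to-\infty$. ∎

*Proof of Lemma 3.2.* The variables $Z_m=\sup_{k\ge m}(s_{m,k}-\gamma(k-m))$ are nonnegative, finite and stationary. Subadditivity gives $Z_0\le(s_{0,1}-\gamma)^++Z_1$, so $(Z_0-Z_1)^+$ is integrable. By the ergodic theorem, applied to $Z_0-Z_1$, the ratio $Z_m/|m|$ converges a.s. in $[0,\infty]$ as $m\to\infty$ and as $m\to-\infty$. By stationarity it tends to zero in probability. Hence $Z_m\le C_\omega+\eta|m|$. ∎

*Proof of Lemma 5.2.* Construct $a$ from the second equation of (2.1), with the same Poisson measures but with the rates $q_{ij}(0)$. It is independent of $W$ and does not explode. Let $\hat X$ solve (2.3) with this $a$ and the same $W$.

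Let $\mathcal N(t)$ count the points $(s,z)$ of the measures $\mathfrak p_j$ such that $s\le t$, $j\ne a(s-)$, and $z$ lies between $q_{a(s-)j}(0)$ and $q_{a(s-)j}(\hat X_s)$. Let $\varsigma$ be the time of the first such point. Before $\varsigma$ the pair $(\hat X,a)$ solves (2.1), so it agrees with $(X,\alpha)$.

By Assumption 2.1(iii), the compensator of $\mathcal N$ is at most $I$. For $\tau=\inf\{t:I(t)>\varepsilon\}$ we conclude that
$$\mathbb P\{\varsigma<\infty,\ I(\varsigma)\le\varepsilon\}\le\mathbb E\,\mathcal N(\tau)\le\varepsilon .\qquad∎$$
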